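\documentclass[12pt, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E\,}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\lin}{lin}

\begin{document}

\title[Grassmann angles by conditioning on rows]{Grassmann angles and
absorption probabilities by conditioning on rows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Grassmann angle, Gaussian image, absorption probability, polar cone}
\subjclass[2020]{Primary: 52A22, 60D05; Secondary: 52A55.}

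\begin{abstract}
Let $A$ be a standard Gaussian $k\times n$ matrix and let $C\subset\R^n$ be a
convex cone other than a linear subspace. G\"otze, Kabluchko and Zaporozhets
proved that $AC=\R^k$ with probability equal to the $k$-th Grassmann angle of
$C$, and that the lower Grassmann angles are preserved by $A$ in expectation.
We prove each statement in a few lines by fixing some rows of $A$ and letting
one further row vary. The first reduces to the fact that the boundary of a
convex set has measure zero, and the second to the fact that a hyperplane has
measure zero.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Gaussian images}
Let $a_1,\dots,a_k$ be independent standard Gaussian vectors in $\R^n$, and let
$A$ be the $k\times n$ matrix having them as rows:
\[
Ax=\big(\langle a_1,x\rangle,\dots,\langle a_k,x\rangle\big),\qquad x\in\R^n.
\]
The \emph{Gaussian image} of $M\subset\R^n$ is $AM=\{Ax:x\in M\}$. For compact
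convex $M$, Tsirelson~\cite{T85} expressed the $k$-th intrinsic volume of $M$
through the mean volume of $AM$. G\"otze, Kabluchko and Zaporozhets~\cite{GKZ}
found two counterparts of this formula for a convex cone $C$, with the Grassmann
angles $\gamma_j$ in place of the intrinsic volumes:
\begin{equation}\label{eq:intro}
\P[AC=\R^k]=\gamma_k(C)\qquad\text{and}\qquad \E[\gamma_j(AC)]=\gamma_j(C).
\end{equation}
The precise assumptions are given in Section~\ref{sec:main}. For cones in a
Hilbert space see Dospolova~\cite{D23}, and for a recent application see
Kabluchko~\cite{K26}.

\subsection{Earlier proofs}
The difficulty in the first identity is that $\ker A$ may touch $C$ without
passing through it. In~\cite{GKZ}, this event is shown to be negligible by
means of the conic Steiner and Crofton formulae. The separation theorem and a
dimension count then convert the position of $\ker A$ into a statement about
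$AC$. The proof of the second identity there uses the negligibility of touching
both for $C$ and for $AC$. As noted in~\cite{GKZ}, the second identity also
follows from a lemma of McCoy and Tropp~\cite[Lemma~IV.9]{ALW}, which
generalizes the projection formula for conic intrinsic volumes.

That touching has probability zero is well known. In conic optimization it
concerns the measure of the set of ill-posed inputs; see
\cite[Proposition~2.6]{AL14}, whose proof draws on~\cite{SW08}. The most
elementary proof known to us, and the closest to the present work, is that of
B\"or\"oczky, Liu and You~\cite[Lemma~2.2]{BLY}. They treat full-dimensional
sets by induction on the dimension, cutting with a random hyperplane and using
that the boundary of the polar cone is a null set. We use the same null set. The
device of fixing all rows but one, so that the remaining row is tested against
the boundary of a convex set, is also not new: it appears in the smoothed
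analysis of condition numbers by Dunagan, Spielman and Teng~\cite{DST} and by
B\"urgisser and Amelunxen~\cite{BA}.

\subsection{The present approach}
Our observation is that this device, applied to the $i$-th row, directly puts
the coordinate vectors $\pm e_i$ into $AC$ whenever $\ker A$ meets
$C\setminus\{0\}$. These $2k$ vectors generate $\R^k$ as a cone. Touching
subspaces therefore never have to be considered, and we need no induction,
separation theorem, relative interiors or intrinsic volumes. Closed and
non-closed, pointed and non-pointed, full- and lower-dimensional cones are
treated together. The second identity turns out to be independent of the first
and not to require convexity.

The aim of this note is to prove both identities in~\eqref{eq:intro} in this
way, starting from the definitions.

\section{Notation}
\subsection{Convex cones}
By a \emph{cone} we mean a non-empty subset of $\R^n$ closed under addition and
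under multiplication by non-negative numbers. It need not be topologically
closed. The linear, convex and positive hulls of a non-empty set $M$ are
$\lin M$, $\conv M$ and
\[
\pos M=\{\lambda x:\lambda\ge0,\ x\in\conv M\}.
\]
We write $\Int M$ for the interior, $\partial M$ for the boundary, and
$e_1,\dots,e_k$ for the standard basis of $\R^k$. A cone $C$ has dimension
$\dim C:=\dim\lin C$, and its \emph{polar} is the closed convex set
\[
C^\circ:=\{y\in\R^n:\langle y,x\rangle\le0\text{ for all }x\in C\}.
\]

As in~\cite{GKZ}, the given sets are Borel. The events below are then built from
projections of Borel sets by countable set operations. They are therefore
measurable for the completed measure~\cite[Theorem~21.10]{Kechris}, and
Fubini's theorem applies to them.

\subsection{Grassmann angles}
For $0\le j\le n$ let $W_{n-j}$ be a uniformly distributed linear subspace of
$\R^n$ of dimension $n-j$. The \emph{Grassmann angles} of a cone
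$C\subset\R^n$, which go back to Gr\"unbaum~\cite{G68}, are
\[
\gamma_j(C):=\P[C\cap W_{n-j}\ne\{0\}],
\]
with $\gamma_j(C):=0$ for $j>n$. Let $A_j$ consist of the first $j$ rows of
$A$, with the convention $\ker A_0=\R^n$. The kernel of $A_j$ has a rotation
invariant law and, almost surely, dimension $\max(n-j,0)$. Hence
\begin{equation}\label{eq:kernel}
\gamma_j(C)=\P[C\cap\ker A_j\ne\{0\}],\qquad j=0,\dots,k.
\end{equation}

\section{Main results}\label{sec:main}
\subsection{Absorption probabilities for Gaussian cones}
The first theorem is~\cite[Theorem~3.1]{GKZ}. There all linear subspaces are
excluded; we need to exclude only those of dimension $k$.

\begin{theorem}\label{thm:absorption}
Let $k\in\N$, and let $M\subset\R^n$ be a non-empty set whose positive hull is
not a $k$-dimensional linear subspace. Then
\begin{equation}\label{eq:absorption}
\gamma_k(\pos M)=\P[\pos AM=\R^k]=\P[0\in\Int\conv AM].
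\end{equation}
\end{theorem}

\subsection{Grassmann angles of Gaussian cones}
The second theorem is~\cite[Theorem~3.5]{GKZ}, where it is stated for
$j<\min(\dim C,k)$.

\begin{theorem}\label{thm:mean}
Let $k\in\N$ and let $C\subset\R^n$ be a cone. Then $\dim AC=\min(\dim C,k)$
almost surely, and
\begin{equation}\label{eq:mean}
\E[\gamma_j(AC)]=\gamma_j(C),\qquad j=0,\dots,k-1.
\end{equation}
\end{theorem}

Both theorems are proved in Section~\ref{sec:proofs}.

\section{Examples}
\subsection{Example I: Linear subspaces}
If $C$ is a $k$-dimensional linear subspace, then $A$ almost surely maps it
bijectively onto $\R^k$. Thus $\P[AC=\R^k]=1$ while $\gamma_k(C)=0$, and the
exception in Theorem~\ref{thm:absorption} is necessary.

\subsection{Example II: A half-plane}
Let $C=\R\times[0,\infty)$ and $k=1$, so that both $\gamma_1(C)$ and
$\P[AC=\R]$ equal $1$. For the particular row $a_1=(0,-1)$, the kernel meets $C$
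in a line and yet $AC=(-\infty,0]$. This row lies in $\partial C^\circ$. We
shall see in Section~\ref{sec:lemma} that all exceptional matrices arise in a
similar way.

\section{Properties of convex cones}
The following alternative is the core of Theorem~\ref{thm:absorption}. Its
proof is given in Section~\ref{sec:lemma}.

\begin{lemma}\label{lem:key}
For every cone $C\subset\R^n$, almost surely
\[
C\cap\ker A=\{0\}\qquad\text{or}\qquad AC=\R^k.
\]
\end{lemma}

We also need three simple deterministic facts. The first says that the two
possibilities in the lemma exclude each other, except in the situation of
Example~I.

\begin{proposition}\label{prop:exclusive}
If a cone $C\subset\R^n$ and a matrix $B\in\R^{k\times n}$ satisfy
$C\cap\ker B=\{0\}$ and $BC=\R^k$, then $C$ is a $k$-dimensional linear
subspace.
\end{proposition}

\begin{proof}
Given $x\in C$, choose $x'\in C$ with $Bx'=-Bx$. Then
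$x+x'\in C\cap\ker B=\{0\}$, so $-x\in C$. Hence $C$ is a linear subspace, and
$B$ maps it bijectively onto $\R^k$.
\end{proof}

The other two are standard.

\begin{proposition}\label{prop:interior}
A non-empty set $S\subset\R^k$ satisfies $\pos S=\R^k$ if and only if
$0\in\Int\conv S$.
\end{proposition}

\begin{proof}
The dilates of a neighbourhood of $0$ cover $\R^k$. Conversely, if
$\pos S=\R^k$, then $\conv S$ contains a positive multiple of each of
$\pm e_1,\dots,\pm e_k$, and the convex hull of these $2k$ points is a
neighbourhood of $0$.
\end{proof}

\begin{proposition}\label{prop:boundary}
The boundary of a closed convex set $K\subset\R^n$ has Lebesgue measure zero.
\end{proposition}

\begin{proof}
If $\Int K=\varnothing$, then $K$ lies in a hyperplane. Otherwise, each ray
from a fixed interior point meets $\partial K$ at most once, and we integrate
in polar coordinates.
\end{proof}

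\section{Proofs of Theorem~\ref{thm:absorption} and
Theorem~\ref{thm:mean}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:absorption}]
Put $C:=\pos M$, so that $\pos AM=AC$ by linearity. By Lemma~\ref{lem:key} and
Proposition~\ref{prop:exclusive}, almost surely exactly one of the events
$\{C\cap\ker A=\{0\}\}$ and $\{AC=\R^k\}$ occurs. The former has probability
$1-\gamma_k(C)$ by~\eqref{eq:kernel}, which gives the first equality
in~\eqref{eq:absorption}. The second is Proposition~\ref{prop:interior} with
$S=AM$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mean}]
In an orthonormal basis of $\lin C$, the restriction of $A$ to $\lin C$ is a
standard Gaussian $k\times\dim C$ matrix. Its rank is $\dim AC$, and it has full
rank almost surely. This proves the first claim.

Let $0\le j<k$ and $L:=\{y\in\R^k:y_1=\dots=y_j=0\}$. As in~\cite{GKZ}, we first
replace the random subspace by a fixed one. If $O$ is a uniform orthogonal
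$k\times k$ matrix independent of $A$, then $O^{-1}L$ is a uniform subspace of
codimension $j$, and $OA$ has the law of $A$. Therefore
\[
\E[\gamma_j(AC)]=\P[AC\cap O^{-1}L\ne\{0\}]=\P[AC\cap L\ne\{0\}].
\]
Now $AC\cap L=AD$, where $D:=C\cap\ker A_j$. Fix the rows $a_1,\dots,a_j$, and
with them $D$. If $D=\{0\}$, then $AD=\{0\}$. If $D$ contains some $z\ne0$, then
$\langle a_k,z\rangle\ne0$ almost surely, because $a_k$ is independent of the
fixed rows; so $AD\ne\{0\}$ almost surely. By Fubini's theorem
and~\eqref{eq:kernel},
\[
\E[\gamma_j(AC)]=\P[AD\ne\{0\}]=\P[D\ne\{0\}]=\gamma_j(C).\qedhere
\]
\end{proof}

\begin{remark}
The proof of~\eqref{eq:mean} uses nothing about $C$ except that it is a Borel
set containing the origin.
\end{remark}

\section{Proof of Lemma~\ref{lem:key}}\label{sec:lemma}
A cone in $\R^k$ that contains $\pm e_1,\dots,\pm e_k$ is all of $\R^k$. So it
suffices to show, for each of these $2k$ vectors $v$, that
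\begin{equation}\label{eq:bad}
\P[C\cap\ker A\ne\{0\},\ v\notin AC]=0.
\end{equation}
Permuting the rows of $A$ or changing their signs alters neither its kernel nor
its law, so we may take $v=e_k$. Fix the rows $a_1,\dots,a_{k-1}$, and with them
the cone $D:=C\cap\ker A_{k-1}$. For $x\in D$ we have
$Ax=\langle a_k,x\rangle e_k$. Suppose that the event in~\eqref{eq:bad} occurs.
\begin{enumerate}
\item[(a)] Since $e_k\notin AC$, no $x\in D$ has $\langle a_k,x\rangle>0$. That
is, $a_k\in D^\circ$.
\item[(b)] Take a non-zero $z\in C\cap\ker A\subset D$. For every
$\varepsilon>0$ we have
$\langle a_k+\varepsilon z,z\rangle=\varepsilon|z|^2>0$, and so
$a_k+\varepsilon z\notin D^\circ$.
\end{enumerate}
Thus $a_k\in\partial D^\circ$. This is a null set by
Proposition~\ref{prop:boundary}, while $a_k$ has a density and is independent of
the fixed rows. Fubini's theorem gives~\eqref{eq:bad}. \hfill$\Box$

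\end{document}
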